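# K-in-a-Row and the Fastest Coherent Up-and-Down Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oron (2007) proved that the k-in-a-row design (KR) has a single stationary mode and is more peaked than the biased-coin design (BCD). He observed numerically that it also converges faster, and left open whether an optimal Up-and-Down design exists. We determine the fastest design for every target percentile. The competitors may run any randomized sequential test at each level, provided the test is balanced at the target and never orders a move that none of its responses supports. The fastest design is KR, with one coin toss added when the target lies between two KR targets.

For every threshold distribution and every spacing, this design minimizes the expected numbers of trials, of positive responses and of negative responses spent in reaching the target. Its stationary distribution is log-concave, and is the most peaked among fixed rules that move as often at the target. Its mean time to stationarity is at most twice that of any fixed rule with a central tendency, and the factor 2 is sharp. Under fine spacing its ensemble mean converges fastest. At the KR targets, the limiting variance of its treatment average is within 4.1% of a lower bound valid for all regular designs.

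## 1. Introduction

### 1.1 Conceptual Framework

A treatment $x$ produces a 'yes' response with probability $F(x)$, where $F$ is unknown and increasing. The experimenter seeks the **target** $Q_p=F^{-1}(p)$. An Up-and-Down (U&D) design collects responses at one treatment level until a transition rule sends it one level up or down.

Many rules share the same target, and the choice among them must be made without knowing $F$. They have usually been compared two at a time. Here we ask whether one rule beats all the others, for every $F$ at once.

### 1.2 Some Definitions and Constraints

The levels are $l_1<\dots<l_m$. We write $F_u=F(l_u)$ and assume $0<F_1<\dots<F_m<1$. Given the past, a trial at $l_u$ yields 'yes' with probability $F_u$. We use $r\in(0,1)$ for a generic response probability, and put $\bar r=1-r$ and $\bar p=1-p$.

We take $0<p\le 1/2$. Targets above the median follow by exchanging 'yes' with 'no' and up with down.

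**Definition 1.** (i) A **rule with target $p$** observes responses $Y_1,Y_2,\ldots\in\{0,1\}$, where 1 means 'yes', and may use independent randomization. It stops after $T\ge1$ trials with a decision $D=+1$ (up) or $D=-1$ (down). Write $P_r$ and $E_r$ for probability and expectation under i.i.d. Bernoulli$(r)$ responses. We require $E_rT<\infty$ for all $r$, together with:

- **balance:** $P_p(D=+1)=1/2$;
- **coherence:** a down decision requires at least one 'yes' among the $T$ responses, and an up decision at least one 'no'.

(ii) A **design with target $p$** is a sequence of **stays**. In each stay, such a rule is run on fresh trials at the current level, and its decision is carried out. A move off the grid starts a new stay at the same level. The rule for a stay may be chosen using the entire history of the experiment.

(iii) A design is **homogeneous** if it always uses the same rule.

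Coherence is a weak form of the principle of Cheung (2005). Section 3.7 shows that neither coherence nor balance at each stay can be dropped.

**Definition 2.** Define $k\ge1$ and $\theta\in[0,1)$ by
$$\bar p^{\,k+1}<\tfrac12\le\bar p^{\,k},\qquad \bar p^{\,k}(1-\theta p)=\tfrac12 .$$
The rule $\mathrm K_p$ draws $N=k+1$ with probability $\theta$, and $N=k$ otherwise. It moves down at the first 'yes', and up after $N$ consecutive 'no' responses. The corresponding homogeneous design is also called $\mathrm K_p$.

When $p=1-2^{-1/k}$ we have $\theta=0$, and $\mathrm K_p$ is ordinary KR.

### 1.3 Layout

Section 2 reviews earlier work. The main result is Theorem 1: at every response probability, $\mathrm K_p$ drifts toward the target at least as fast as any other rule. From it we derive the results on peakedness (Theorem 2), arrival at the target (Theorem 3), time to stationarity (Theorem 4) and fine spacing (Theorem 5). The limit calculations for Theorem 5 are in the Appendix.

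## 2. Description and Current Knowledge

### 2.1 History

The median-finding design is due to Dixon and Mood (1948). Other percentiles can be targeted by randomization (Derman, 1957; Durham and Flournoy, 1994), by runs of responses (Wetherill et al., 1966), or by cohorts (see Gezmu and Flournoy, 2006). The original design, BCD, KR and all group U&D designs satisfy Definition 1. Oron et al. (2022) describe current practice.

Gezmu (1996) derived KR's stationary distribution. Giovagnoli and Pintacuda (1998) compared designs by peakedness. Bortot and Giovagnoli (2005) established optimality properties of BCD among first-order rules, and proposed randomized second-order rules. For $k=1$, the rule $\mathrm K_p$ is close in spirit to that proposal.

The closest work is Oron (2007); see also Oron and Hoff (2009). The thesis proves three facts about KR:

- it has a single mode next to the target (Theorem 1 there);
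- it is more peaked than BCD (Theorem 4);
- it converges faster than one particular group design (Proposition 2).

KR's speed advantage over BCD is reported there without proof (Section 2.2.6), and the existence of an optimal design is listed as open (Section 3.6).

### 2.2 Transition Rates and Balance Equations

For a given rule put $U(r)=P_r(D=+1)$ and $\tau(r)=E_rT$. Its up rate, down rate and **drift** per trial are
$$b=\frac{U}{\tau},\qquad d=\frac{1-U}{\tau},\qquad v=b-d .$$
Balance implies $0<U(r)<1$ for all $r$. A subscript $u$ denotes evaluation at $F_u$. A star marks quantities belonging to $\mathrm K_p$.

In a homogeneous design, the levels of successive stays form an irreducible birth-and-death chain. Weighting its stationary law by $\tau_u$ gives the long-run treatment frequencies $\pi_u$. They satisfy
$$J_u:=\pi_ub_u=\pi_{u+1}d_{u+1},\qquad \gamma_u:=\frac{\pi_{u+1}}{\pi_u}=\frac{b_u}{d_{u+1}}\qquad(1\le u<m).\tag{1}$$
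We also set $J_0=\pi_1d_1$, $J_m=\pi_mb_m$ and $\Pi_u=\pi_1+\dots+\pi_u$.

Call a rule **one-down** if it moves down immediately upon the first 'yes'. Such a rule is described by the random number $N\in\{1,2,\dots,\infty\}$ of 'no' responses after which it moves up:
$$U(r)=E\,\bar r^{\,N},\qquad \tau(r)=\frac{1-U(r)}{r},\qquad d(r)=r.\tag{2}$$
BCD is the one-down rule that moves up with probability $p/\bar p$ after each 'no'. Its up rate is $p\bar r/\bar p$.

## 3. Theoretical Study

### 3.1 Conceptual Prelude

A rule is a sequential test of whether the current level lies below or above the target. Longer tests decide more reliably but move less often, and the drift accounts for both effects.

To maximize the drift at $r$, we attach a Lagrange multiplier to the balance condition and solve an optimal stopping problem for the likelihood ratio of $p$ to $r$. This device comes from Wald and Wolfowitz (1948) and Arrow et al. (1949). Ordinarily the best test would depend on $r$. In our problem the same test is best for every $r$, on both sides of $p$.

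### 3.2 Basic Properties

**Lemma 1.** The function $\bar r/b^*(r)$ is nondecreasing in $r$. Moreover, $b^*$ is strictly decreasing, $b^*(p)=p$, and $v^*(r)=b^*(r)-r$ has the sign of $p-r$.

*Proof.* We have $U^*(r)=\bar r^{\,k}(1-\theta r)$ and $\tau^*(r)=1+\bar r+\dots+\bar r^{\,k-1}+\theta\bar r^{\,k}$. Hence
$$\frac{\bar r}{b^*(r)}=1+\frac{\theta+\sum_{j=1}^{k-1}\bar r^{\,-j}}{1-\theta r},$$
which is nondecreasing. It follows that $b^*$ is strictly decreasing. Finally, $U^*(p)=1/2$ and (2) give $b^*(p)=p$. ∎

**Lemma 2.** Every rule satisfies $d(r)\le r$. In particular $\tau(p)\ge1/(2p)$, with equality exactly for the one-down rules.

*Proof.* By coherence, $\mathbf 1\{D=-1\}\le Y_1+\dots+Y_T$. Wald's identity gives $1-U(r)\le r\tau(r)$.

Equality requires that every stay containing a 'yes' ends with a move down and contains no second 'yes'. A rule that continues after a 'yes' sees a second one with positive probability. So equality forces the rule to be one-down. The converse is (2). ∎

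**Lemma 3.** For distinct $r,p\in(0,1)$,
$$\sup_{n\ge0}\,|\bar r^{\,n}-\bar p^{\,n}|<\frac{|p-r|}{p\bar r+r\bar p}.$$

*Proof.* By symmetry assume $r<p$. Let $t=\log\bar r/\log\bar p\in(0,1)$. Using $\log t\le t-1$, the supremum is at most
$$\max_{0\le a\le1}(a^t-a)=(1-t)\,t^{t/(1-t)}\le(1-t)e^{-t}<\frac{1-t}{1+t}.$$
Since $\log(1+x)/x$ is decreasing,
$$t=\frac{\log(1+r/\bar r)}{\log(1+p/\bar p)}\ge\frac{r\bar p}{p\bar r}.$$
Substituting this into the decreasing function $(1-t)/(1+t)$ proves the claim. ∎

### 3.3 The Drift Inequality

**Theorem 1.** Every rule with target $p$ satisfies
$$v(r)\le v^*(r)\quad\text{for }r<p,\qquad v(r)\ge v^*(r)\quad\text{for }r>p .$$
Equality at a single $r\ne p$ forces the rule to be $\mathrm K_p$.

*Proof.* Fix $r\ne p$ and let $\varepsilon=\operatorname{sgn}(p-r)$. Write $v^*=v^*(r)$, so that $\varepsilon v^*=|v^*|>0$. Set
$$\hat z=\frac{2r+v^*}{2p}>0,\qquad \lambda=\hat z\,(\bar r/\bar p)^k,\qquad z_n=\lambda\prod_{i=1}^n(p/r)^{Y_i}(\bar p/\bar r)^{1-Y_i}.$$
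Give a stay the payoff
$$g=2\varepsilon(1-z_T)\,\mathbf 1\{D=+1\}-|v^*|\,T .$$
Since $z_T/\lambda$ is the likelihood ratio of $p$ to $r$, balance gives $E_r[z_T;D=+1]=\lambda/2$. Therefore
$$E_r\,g=\varepsilon(1-\lambda)+\varepsilon\,\tau(r)\,\{v(r)-v^*\}.\tag{3}$$
It suffices to show that $\mathrm K_p$ is the unique maximizer of $E_rg$ among rules with target $p$.

**Step 1: one-down rules.** For $z>0$ and $n\ge0$ define
$$\varphi_n(z)=\varepsilon\Big\{2(\bar r^{\,n}-z\bar p^{\,n})-v^*\,\frac{1-\bar r^{\,n}}{r}\Big\},\qquad W=\sup_{n\ge0}\varphi_n,\qquad W^+=\max(W,0).$$
A one-down rule has $E_rg=E\varphi_N(\lambda)$, where $\varphi_\infty=\lim_n\varphi_n$. Direct calculation gives
$$\varphi_{n+1}(z)=-|v^*|+\bar r\,\varphi_n(z\bar p/\bar r),\tag{4}$$
$$\varphi_{n+1}(z)-\varphi_n(z)=2p\,\bar r^{\,n}\cdot\varepsilon\{z(\bar p/\bar r)^n-\hat z\}.\tag{5}$$
The last factor in (5), including $\varepsilon$, is strictly decreasing in $n$. For $z=\lambda$ it vanishes at $n=k$. Thus $\varphi_n(\lambda)$ is maximal exactly at $n=k$ and $n=k+1$.

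Consequently $\mathrm K_p$ has $E_rg=W(\lambda)$. Any other balanced one-down rule does strictly worse, because balance determines the weights on $k$ and $k+1$. This proves the theorem for one-down rules.

We record two properties of $W$. First, $\varphi_n$ has slope $-2\varepsilon\bar p^{\,n}$. So $W$ is 2-Lipschitz and is a nonincreasing function of $\varepsilon z$. Second, (5) shows that
$$W(z)=\varphi_0(z)=2\varepsilon(1-z)\qquad\text{if }\varepsilon(z-\hat z)\le0.\tag{6}$$

**Step 2: the value after a 'yes'.** We claim that
$$W(zp/r)<0\qquad\text{if }\varepsilon(z-\hat z)\ge0.\tag{7}$$
By monotonicity it is enough to take $z=\hat z$. Put $x=v^*/r$. Then $2+x>0$ and
$$\frac{x}{2+x}=\frac{b^*(r)-r}{b^*(r)+r}.$$
Step 1, applied to BCD, gives $\varepsilon b^*(r)\ge\varepsilon p\bar r/\bar p$. Since $(b-r)/(b+r)$ increases in $b$,
$$\frac{|x|}{2+x}\ge\frac{|p-r|}{p\bar r+r\bar p}.$$
On the other hand, $\hat zp/r=1+x/2$, and so
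$$\varphi_n(\hat zp/r)=(2+x)\,|\bar r^{\,n}-\bar p^{\,n}|-|x| .$$
By Lemma 3 the supremum over $n$ is negative. This proves (7).

**Step 3: two one-step inequalities.** We first show that, for all $z>0$,
$$\Psi(z):=-|v^*|+\bar r\,W(z\bar p/\bar r)+r\,W^+(zp/r)\le W(z),\tag{8}$$
with strict inequality when $\varepsilon(z-\hat z)<0$.

If $\varepsilon(z-\hat z)\ge0$, the last term of $\Psi$ vanishes by (7). Then (4) gives $\Psi(z)=\sup_{n\ge1}\varphi_n(z)\le W(z)$.

For the other case, note that $\Psi$ has Lipschitz constant at most $2\bar p+2p=2$. Near $\hat z$ its last term vanishes, by (7) and continuity, so there the constant is at most $2\bar p<2$. Hence for $\varepsilon(z-\hat z)<0$,
$$\Psi(z)<\Psi(\hat z)+2|z-\hat z|\le W(\hat z)+2|z-\hat z|=W(z),$$
where the equality is (6).

The second inequality is
$$-|v^*|+\bar r\,W^+(z\bar p/\bar r)+r\,W^+(zp/r)\le\max\{W(z),-|v^*|\}\le W^+(z).\tag{9}$$
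If $W(z\bar p/\bar r)\ge0$, this follows from (8). Otherwise $W(zp/r)<0$ as well, because $\varepsilon p/r>\varepsilon\bar p/\bar r$. The left side is then $-|v^*|$.

**Step 4: general rules.** Define
$$\Phi_n=\begin{cases}W(z_n)-|v^*|n,&Y_1=\dots=Y_n=0,\\ W^+(z_n)-|v^*|n,&\text{otherwise.}\end{cases}$$
By (8) and (9), $\Phi_n$ is a $P_r$-supermartingale, with $\Phi_0=W(\lambda)$.

Moreover $g\le\Phi_T$. For an up decision this holds because $\varphi_0\le W\le W^+$. For a down decision, coherence guarantees that a 'yes' has occurred, and $W^+\ge0$.

Since $T$ is finite under $P_p$, we have $E_rz_T=\lambda$. The nonnegative martingale $z_{n\wedge T}$ is therefore uniformly integrable. As $W$ is Lipschitz and $E_rT<\infty$, the process $\Phi_{n\wedge T}$ is uniformly integrable too. Optional stopping gives
$$E_rg\le E_r\Phi_T\le W(\lambda).$$
By (3) and Step 1, this is the asserted inequality.

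**Step 5: equality.** If equality holds, then almost surely $g=\Phi_T$, and no trial is taken from a state where the supermartingale inequality is strict.

After $k+1$ initial 'no' responses we have $\varepsilon(z_{k+1}-\hat z)<0$. There (8) is strict, so the rule cannot continue. Any first 'yes' therefore follows at most $k$ 'no' responses. By (7), it leads to a state $z$ with $W(z)<0$.

In that state, continuing makes (9) strict, and moving up gives $g<\Phi_T$. So the rule moves down. It is thus one-down, and Step 1 identifies it as $\mathrm K_p$. ∎

### 3.4 Stationary Mode and Peakedness

Following Giovagnoli and Pintacuda (1998), one design is **more peaked** than another if its $\gamma_u$ is at least as large whenever $F_u\le p$, and at most as large whenever $F_u\ge p$.

**Theorem 2.** (i) The stationary distribution of $\mathrm K_p$ is strictly log-concave, and hence unimodal. If $F_u\le p\le F_{u+1}$, its maximum is attained only within $\{l_u,l_{u+1}\}$.

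(ii) For every $F$, the design $\mathrm K_p$ is more peaked than every other homogeneous design with target $p$ and $\tau(p)\le\tau^*(p)$. The inequalities are strict wherever $F_u\ne p$.

*Proof.* (i) By (1) and Lemma 1, $\gamma_w^*=b^*(F_w)/F_{w+1}$ is strictly decreasing in $w$. It exceeds 1 if $F_{w+1}\le p$, and is below 1 if $F_w\ge p$.

(ii) By Lemma 2 the competitor is one-down. Hence $\gamma_u^*-\gamma_u=(v_u^*-v_u)/F_{u+1}$, and Theorem 1 applies. ∎

Oron's peakedness theorem is the case in which $\theta=0$ and the competitor is BCD. Some restriction on $\tau(p)$ is necessary, since KR and the group design with the same $k$ and target are not comparable in peakedness (Oron, 2007, Proposition 1). The next two theorems need no such restriction.

### 3.5 Convergence Rates

#### Arrival at the target

**Theorem 3.** Start at $l_u$, and let $l_a$ be another level. Assume $F_{a-1}\le p$ if $u<a$, and $F_{a+1}\ge p$ if $u>a$. Among all designs with target $p$, homogeneous or not, $\mathrm K_p$ simultaneously minimizes the expected numbers of

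- trials,
- 'yes' responses, and
- 'no' responses

before the first arrival at $l_a$. If $u<a$ and $F_u<p$, every other homogeneous design is strictly worse on all three counts.

The assumption holds for every starting level when $l_a$ is either of the two levels bracketing $Q_p$.

*Proof.* Let $c_w$ be $1$, $F_w$ or $1-F_w$, according to the quantity counted. By Wald's identity, a stay at $l_w$ has expected count $c_w\tau_w$.

For a homogeneous design, let $A_w$ be the expected count in passing from $l_w$ to $l_{w+1}$. Let $B_w$ be the expected count in passing from $l_{w+1}$ to $l_w$. Conditioning on the first stay gives
$$b_wA_w=c_w+d_wA_{w-1},\qquad d_wB_{w-1}=c_w+b_wB_w,\qquad A_0=B_m=0.\tag{10}$$
We use (10) for all $1\le w\le m$, which also defines $A_m$ and $B_0$.

By Lemma 1, the ratios $c_w/b_w^*$ and $F_w/b_w^*$ are nondecreasing in $w$. The ratios $c_w/F_w$ and $b_w^*/F_w$ are nonincreasing. Induction in (10) therefore gives
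$$A^*_0\le A^*_1\le\dots\le A^*_m,\qquad B^*_0\ge B^*_1\ge\dots\ge B^*_m.\tag{11}$$

Let $H_w$ be the expected count from $l_w$ to $l_a$ under $\mathrm K_p$. Now run an arbitrary rule for one stay at $l_w$. If $u<a$, only levels $w<a$ are used before arrival, and they have $F_w\le p$. The expected decrease in $H$, divided by $\tau_w$, is
$$
\begin{aligned}
b_wA^*_w-d_wA^*_{w-1}&=v_wA^*_w+d_w(A^*_w-A^*_{w-1})\\
&\le v^*_wA^*_w+F_w(A^*_w-A^*_{w-1})=c_w .
\end{aligned}
$$
Here we used Theorem 1, Lemma 2 and (11). If $u>a$, only levels $w>a$ are used, and they have $F_w\ge p$. The corresponding quantity is
$$
\begin{aligned}
d_wB^*_{w-1}-b_wB^*_w&=-v_wB^*_w+d_w(B^*_{w-1}-B^*_w)\\
&\le-v^*_wB^*_w+F_w(B^*_{w-1}-B^*_w)=c_w .
\end{aligned}
$$

Thus, given the past, each stay's expected count is at least its expected decrease in $H$. Sum this over the first $j$ stays, stopping on arrival. If the total expected count is finite, arrival is almost sure, because each stay has expected count at least $\min_wc_w>0$. Letting $j\to\infty$ shows that the total expected count is at least $H_u$.

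Under the final assumption of the theorem, the inequality for the first stay is strict, by Theorem 1 and $A_u^*>0$. ∎

#### Time to stationarity

Call a homogeneous design **central** if $v(r)$ has the sign of $p-r$ for all $r$.

For a homogeneous design, draw a level from its own $\pi$, independently of the experiment. Let $M$ be the expected number of trials needed to reach that level from $l_1$. On arrival, the treatment has exactly the law $\pi$. For first-order designs $M$ is Kemeny's constant (Kemeny and Snell, 1960).

**Theorem 4.** For every $F$ and every central design with target $p$, we have $M^*\le2M$. No smaller constant holds for all $p$ and $F$.

*Proof.* With $c_w=1$, equations (1) and (10) give $A_u=\Pi_u/J_u$ and $B_u=(1-\Pi_u)/J_u$. Hence
$$M=\sum_{u=1}^{m-1}M_u,\qquad M_u:=(1-\Pi_u)A_u=\Pi_uB_u\ge\tfrac12\min(A_u,B_u),$$
with $M_0=M_m=0$. It suffices to prove $M_u^*\le\min(A_u,B_u)$.

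Since $J^*_{u-1}=\pi_u^*F_u$, both $\pi_u^*A^*_{u-1}$ and $\pi_u^*B^*_{u-1}$ are at most $1/F_u$. Together with (11), this gives
$$
\begin{aligned}
M_u^*&=\Pi^*_{u-1}B_u^*+\pi_u^*B_u^*\le M^*_{u-1}+1/F_u,\\
M^*_{u-1}&=(1-\Pi_u^*)A^*_{u-1}+\pi_u^*A^*_{u-1}\le M_u^*+1/F_u .
\end{aligned}\tag{12}
$$

We prove $M_u^*\le A_u$ by induction upward from $u=0$. If $F_u\le p$, Theorem 3 gives $M_u^*\le A_u^*\le A_u$. If $F_u>p$, then $b_u\le d_u\le F_u$. So (10), the induction hypothesis and (12) give
$$A_u\ge A_{u-1}+1/F_u\ge M_u^*.$$

We prove $M^*_{u-1}\le B_{u-1}$ by induction downward, starting from $M_m^*=B_m=0$. If $F_u\ge p$, Theorem 3 gives $M^*_{u-1}\le B^*_{u-1}\le B_{u-1}$. If $F_u<p$, then $b_u\ge d_u$ and $d_u\le F_u$, so
$$B_{u-1}\ge B_u+1/F_u\ge M^*_{u-1}.$$

For sharpness take $m=2$, so that $M=1/(b_1+d_2)$. Let the competitor be the one-down rule with $N=1$ with probability $1/(2\bar p)$, and $N=\infty$ otherwise. It has $U(r)=\bar r/(2\bar p)$, so it is central.

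Take $F_1=\sqrt p$ and $F_2=(1+p)\sqrt p$, and let $p\to0$. Then $U(F_1)\to1/2$. Also $U^*(F_1)\le(1-\sqrt p)^k\to0$, because $k\sim(\log2)/p$. By (2), $b_1/F_1\to1$ and $b_1^*/F_1\to0$. Hence $M^*/M\to2$. ∎

### 3.6 Fine Spacing: the Ensemble Mean and Estimation

Let $x_i$ be the treatment at trial $i$, and let $\mu=\sum_u\pi_ul_u$. Oron's numerical comparison counts the trials needed for $Ex_i$ to cover 99% of the way to $\mu$. Accordingly, for $0<\alpha<1$ put
$$n_\alpha=\inf\{n:\ |Ex_i-\mu|\le\alpha|x_1-\mu|\ \text{ for all }i\ge n\}.$$

Suppose $F$ is continuously differentiable on $[0,1]$, with $0<F<1$, $f=F'>0$ and $0<Q_p<1$. Let the levels be $0,s,2s,\dots,1$.

Call a central design **regular** if $E_rT^2$ is bounded on $[F(0),F(1)]$ and $\kappa:=-v'(p)>0$. The Appendix shows that the derivative exists. The designs $\mathrm K_p$, BCD and group U&D are all regular. Let $\sigma_s^2$ be the variance of the normal limit of $n^{-1/2}\sum_{i\le n}(x_i-\mu)$.

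**Theorem 5.** Consider a regular design with target $p$, and let $s\to0$.

(i) If $x_1\to x_0\ne Q_p$, then
$$s\,n_\alpha\longrightarrow\int_{x_0}^{Q_p+\alpha(x_0-Q_p)}\frac{dx}{v(F(x))}.$$
For every $F$, $x_0$ and $\alpha$, this limit is uniquely minimized by $\mathrm K_p$.

(ii) We have
$$\sigma_s^2\longrightarrow\frac{1}{\tau(p)\,\kappa^2f(Q_p)^2}\ \ge\ \frac{p\bar p}{f(Q_p)^2}.$$
Among regular designs with $\tau(p)\le\tau^*(p)$, the limit is minimized by $\mathrm K_p$. For ordinary KR it is at most $1/\{2(\log2)^2\}<1.041$ times the lower bound.

*Proof.* The two limits and the lower bound are derived in the Appendix. Minimality in (i) follows from Theorem 1. That theorem also gives $\kappa\le\kappa^*$, which together with Lemma 2 proves minimality in (ii).

For ordinary KR, $\tau^*(p)=1/(2p)$ and $\kappa^*=2pk/\bar p$. The ratio of the limit to the lower bound is therefore $\bar p/(2p^2k^2)$. Since $\bar p=2^{-1/k}$,
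$$\frac{p^2}{\bar p}=4\sinh^2\!\Big(\frac{\log2}{2k}\Big)\ge\frac{(\log2)^2}{k^2}.\qquad∎$$

BCD has $\kappa=1/\bar p$. In this limit it needs $2pk$ times as many trials as KR, and its variance is $(2pk)^2$ times as large:

| $k$ | 2 | 3 | 4 | $\to\infty$ |
|---|---|---|---|---|
| Trials, BCD/KR | 1.17 | 1.24 | 1.27 | 1.39 |
| Variance, BCD/KR | 1.37 | 1.53 | 1.62 | 1.92 |

These values are close to the numerical findings of Oron (2007). There BCD needed about 20–40% more trials, and for $k=2$ its averaging estimator had a mean squared error about 25–40% larger.

### 3.7 Limits of the Results

**Coherence is needed.** Let $p<1/2$. Derman's rule moves after every trial. It goes up with probability $1/(2\bar p)$ after a 'no', and down in all other cases. It is balanced but not coherent, and has $b(p)=1/2>b^*(p)$. When $F_1$ is just below $p$, it reaches $l_2$ from $l_1$ sooner on average than $\mathrm K_p$ does.

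**Balance at each stay is needed.** Consider moving down after every 'yes', and up after every 'no' that directly follows another 'no', even one observed at a different level. At constant response probability $r$, the long-run drift is $\bar r^{\,2}-r$. This vanishes at $p=(3-\sqrt5)/2$, for which $k=1$ and $\theta=1/2$. As $F_1,\dots,F_{m-1}\to0$, this scheme climbs from $l_1$ to $l_m$ in $m$ trials, whereas $\mathrm K_p$ needs $3(m-1)/2$ on average.

**Fine spacing is needed in Theorem 5(i), even against BCD.** Take ordinary KR with $k\ge2$ and $m=2$, and let $F_1\to0$ and $F_2\to1$. KR approaches a deterministic cycle of length $k+1$, so $n_{0.01}\to\infty$. BCD approaches a two-state chain with second eigenvalue $-p/\bar p\in(-1,0)$, so its $n_{0.01}$ stays bounded. Thus the ordering of ensemble means seen in Oron's computations does not hold for every $F$. The ordering of mean arrival times does, by Theorem 3.

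## 4. Conclusions and Future Directions

Within Definition 1, the fastest way to reach the target does not depend on $F$, the spacing or the starting point. No cohort scheme, longer test or adaptive choice of balanced rules improves on $\mathrm K_p$. The design is also available at every percentile. For example, at $p=0.4$ it requires two 'no' responses with probability $5/12$, and one otherwise.

Two questions remain open. The variance comparison in Theorem 5 is asymptotic, and we have not proved a version for fixed spacing and sample size. Also, the example attaining the factor 2 in Theorem 4 has its target outside the grid. A smaller constant may hold when the grid brackets the target.

## Appendix: The Limits in Theorem 5

We use the differential-equation and Poisson-equation methods of stochastic approximation (see Benveniste et al., 1990). Write $Q=Q_p$. The letter $C$ denotes positive constants that do not depend on $s$.

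### A.1 Smoothness and the lower bound

If an event $\mathcal E$ is determined by the first $n$ responses and the randomization, then
$$\Big|\frac{d}{dr}P_r(\mathcal E)\Big|\le\frac{n\,P_r(\mathcal E)}{\min(r,\bar r)}.$$
Apply this to the series $U(r)=\sum_nP_r(T=n,D=+1)$ and $\tau(r)=\sum_nnP_r(T=n)$. Since $E_rT^2$ is bounded, the differentiated series for $U$ converges uniformly on $[F(0),F(1)]$. The partial sums for $\tau$ are uniformly Lipschitz there.

Hence $b$ and $d$ are positive Lipschitz functions, and $v'(p)=2U'(p)/\tau(p)$ exists. The function $V(x)=v(F(x))$ is Lipschitz. The ratio $V(x)/(Q-x)$ extends to a positive continuous function on $[0,1]$, with value $\beta:=\kappa f(Q)$ at $Q$.

Let $S=\sum_{i\le T}(Y_i-p)$. Wald's identities give $E_pS=0$ and $E_pS^2=p\bar p\,\tau(p)$. Termwise differentiation gives $2U'(p)=E_p[DS]/(p\bar p)$. By the Cauchy–Schwarz inequality, $\tau(p)\kappa^2\le1/(p\bar p)$. This is the lower bound in (ii).

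### A.2 The ensemble mean

Let $\xi'=V(\xi)$ with $\xi(0)=x_1$. The solution stays in $[0,1]$ and approaches $Q$ monotonically, uniformly in its starting point.

Let $Z_j$ be the level after $j$ stays, and let $t_j$ be their total number of trials. Put $e_j=Z_j-\xi(st_j)$. During the next stay, of length $T$, the increment of $\xi$ is $O(sT)$ and equals $sT\,V(\xi(st_j))+O(s^2T^2)$.

The proposed move $sD$ has conditional mean $s\,\tau(F(Z_j))V(Z_j)$. Cancelling a move off the grid cannot increase the distance to $\xi$. Since $V$ is Lipschitz and $|e_j|\le1$,
$$E[e_{j+1}^2\mid\text{past}]\le(1+Cs)e_j^2+Cs^2 .$$
So $(1+Cs)^{-j}(e_j^2+s)$ is a nonnegative supermartingale starting at $s$.

Fix $t>0$. The maximal inequality gives $\max_{j\le t/s}|e_j|\to0$ in probability. By the second-moment bound, the longest of the first $t/s$ stays has length $o(1/s)$ in probability. Hence
$$\max_{i\le t/s}|x_i-\xi(si)|\to0\quad\text{in probability, uniformly in }x_1.\tag{13}$$

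Now let $i>t/s$. The stay in progress at any given trial lasts more than $L$ further trials with probability at most $\sum_{j\ge L}C/j^2\le C/L$. Restart at the first stay beginning after trial $i-\lfloor t/s\rfloor$. With probability tending to one, uniformly in $i$, that stay begins at least $t/(2s)$ trials before $i$.

Applying (13) from there gives
$$\limsup_{s\to0}\ \sup_{i>t/s}E|x_i-Q|\le\delta(t),$$
where $\delta(t)$ is the largest distance from $Q$ of any solution at time $t/2$. Since $\delta(t)\to0$ as $t\to\infty$, we obtain
$$\sup_{i\ge1}|Ex_i-\xi(si)|\to0.$$

As $\mu$ is the Cesàro limit of $Ex_i$, it follows that $\mu\to Q$. The distance from $Q$ of the solution started at $x_0$ is strictly decreasing. Thus $sn_\alpha$ converges to the time at which that distance equals $\alpha|x_0-Q|$. This time is the integral in (i).

### A.3 The variance

For $0\le u\le m$ define
$$\Delta_u=\frac1{J_u}\sum_{w\le u}\pi_w(\mu-l_w).$$
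Then $\Delta_0=\Delta_m=0$ and $b_u\Delta_u-d_u\Delta_{u-1}=\mu-l_u$. Choose $G_0,\dots,G_{m+1}$ with $G_{u+1}-G_u=\Delta_u$. For a stay at $l_u$, the variable $T(l_u-\mu)+G_{u+D}-G_u$ has conditional mean zero.

The $G$ terms telescope over successive stays. Stays at $l_u$ occur at rate $\pi_u/\tau_u$ per trial. The martingale central limit theorem therefore gives
$$\sigma_s^2=\sum_u\frac{\pi_u}{\tau_u}\,E_{F_u}\big[\{T(l_u-\mu)+G_{u+D}-G_u\}^2\big].\tag{14}$$

We next estimate $\pi$. By (1),
$$J_u-J_{u-1}=\pi_uV(l_u),\qquad J_u/J_{u-1}=b_u/d_u.$$
So $\log(J_u/J_{u-1})$ lies between two fixed positive multiples of $Q-l_u$. Also, $\pi_u/J_u$ is bounded above and below. Summing the logarithms and normalizing, we find, with $\zeta_u=(l_u-Q)/\sqrt s$,
$$C^{-1}\sqrt s\,e^{-C\zeta_u^2}\le\pi_u\le C\sqrt s\,e^{-\zeta_u^2/C}.\tag{15}$$

Since $V(x)=\beta(Q-x)+o(|Q-x|)$, the bounds (15) imply
$$\sum_u\pi_u\,|\beta(Q-l_u)-V(l_u)|=o(\sqrt s),\qquad J_0+J_m=o(\sqrt s).$$
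Because $\sum_u\pi_uV(l_u)=J_m-J_0$, it follows that $\mu-Q=o(\sqrt s)$. Summing only up to $u$ then gives $\beta J_u\Delta_u=J_u+o(\sqrt s)$, uniformly in $u$. By (15), $\Delta_u\to1/\beta$ uniformly on bounded ranges of $\zeta_u$.

The $\Delta_u$ are also uniformly bounded. If $l_u\le Q$, then $J_0\le\dots\le J_u$ and
$$\sum_{w\le u}\pi_w(Q-l_w)\le C\sum_{w\le u}\pi_wV(l_w)\le CJ_u.$$
Each level $w\le u$ has mass at most $CJ_u$, and at most $1+1/\sqrt s$ of these levels lie within $\sqrt s$ of $Q$. Bounding the mass of the others by the last display gives $\Pi_u\le CJ_u/\sqrt s$. Together with $\mu-Q=o(\sqrt s)$, these bounds give $|\Delta_u|\le C$. If $l_u>Q$, the same argument applies to the complementary sum over $w>u$.

Finally, $\sum_u\pi_u(l_u-\mu)^2\to0$, so the term $T(l_u-\mu)$ is negligible in (14). By (15) and the properties of $\Delta_u$ just proved,
$$\sigma_s^2=\sum_u\pi_u\big(b_u\Delta_u^2+d_u\Delta_{u-1}^2\big)+o(1)\longrightarrow\frac{b(p)+d(p)}{\beta^2}=\frac1{\tau(p)\,\kappa^2f(Q)^2}.\qquad∎$$
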